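\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\dimh}{dim_{_{\rm H}}}
\DeclareMathOperator{\dimmm}{\underline{dim}_{_{\rm M}}}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\numberwithin{equation}{section}

\title[Slow points of fBm without localization]{Slow points of fractional
Brownian motion without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

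\begin{abstract}
Khoshnevisan and Lee \cite{KL} bounded the slowest rate of oscillation of
fractional Brownian motion (fBm) over a compact set in terms of the Hausdorff
and lower Minkowski dimensions of that set. We give a short proof of their
theorem, and show that the bound involving Hausdorff dimension is always an
equality. The increments of fBm are not localized. Instead we use a single
decoupling inequality for symmetric convex events, which follows from
Anderson's inequality and the Cameron--Martin formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix $H\in(0\,,1)$, and let $B=\{B(t)\}_{t\in\R}$ be a \emph{fractional
Brownian motion} (fBm) of index $H$: the centered Gaussian process with
covariance
\begin{equation}\label{cov}
	\Cov[B(s)\,,B(t)]=\tfrac12\left(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\right).
\end{equation}
We work with the version whose paths are locally H\"older continuous of every
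order less than $H$ \cite{MVN}. Our results concern positive times only, but
negative times will be convenient in the proofs. At any fixed time $t$, the
quantity
\[\textstyle
	\limsup_{h\to0^+}h^{-H}|B(t+h)-B(t)|
\]
is a.s.\ infinite. The exceptional times at which it is positive and finite
are the \emph{slow points} of $B$.

For Brownian motion ($H=\frac12$), the subject goes back to Dvoretzky
\cite{Dvoretzky} and Kahane \cite{Kahane}. Davis \cite{Davis} and Greenwood
and Perkins \cite{GP} found the smallest value of the above $\limsup$, and
Perkins \cite{Perkins} found the Hausdorff dimension of the slow points. For
general $H$, the existence of slow points was proved with wavelets by Esser
and Loosveldt \cite{EL}.

Sharper statements are expressed through a boundary-crossing exponent, first
studied for Brownian motion by Breiman \cite{Breiman} and Shepp \cite{Shepp}.
For $\theta,x>0$ let
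\[
	p_\theta(x)=\P\left\{|B(h)|\le\theta h^H\quad\forall h\in[x\,,1]\right\},
\]
with $p_\theta(x)=1$ when $x>1$. Khoshnevisan and Lee
\cite[Theorem 1.1 and \S3.1]{KL1} proved that
\begin{equation}\label{BC}
	p_\theta(x)=x^{\lambda(\theta)+o(1)}\qquad\text{as $x\to0^+$},
\end{equation}
where $\lambda$ is a continuous, strictly decreasing bijection of
$(0\,,\infty)$ onto itself. As in \cite{KL}, we take \eqref{BC} as the
definition of $\lambda$, and we set $\lambda^{-1}(0)=\infty$. We will prove
the following.

\begin{theorem}\label{th:main}
	For every non-random, nonempty compact set $K\subset(0\,,\infty)$,
	\[
		\adjustlimits\inf_{t\in K}\limsup_{h\to0^+}
		\frac{|B(t+h)-B(t)|}{h^H}=\lambda^{-1}(\dimh K)\qquad\text{a.s.},
	\]
	where $\dimh$ is Hausdorff dimension.
\end{theorem}

The lower Minkowski dimension satisfies $\dimmm K\ge\dimh K$ \cite{Falconer},
and $\lambda^{-1}$ is decreasing. Hence Theorem \ref{th:main} contains the
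main theorem of \cite{KL}.

\begin{corollary}[Khoshnevisan and Lee {\cite[Theorem 1.1]{KL}}]\label{cor}
	For $K$ as above, with probability one,
	\[
		\lambda^{-1}(\dimmm K)\le\adjustlimits\inf_{t\in K}\limsup_{h\to0^+}
		\frac{|B(t+h)-B(t)|}{h^H}\le\lambda^{-1}(\dimh K).
	\]
\end{corollary}

The only earlier proof of Corollary \ref{cor} that we know is the one in
\cite{KL}; the extension to generalized fBm by Li, Tong, and Wang \cite{LTW}
is deduced from it. That proof replaces the increments of $B$ by localized
ones that have a finite range of dependence. It controls the error uniformly
by metric entropy, carries \eqref{BC} over to the localized process, and
computes second moments on one block of scales at a time with the help of the
Gaussian correlation inequality.

We keep the general plan of \cite{KL}, which is also the classical plan for
exceptional times \cite{MP}: a second moment against a Frostman measure for
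the upper bound, and a first moment for the lower bound. None of the steps
listed in the previous paragraph is needed, however. Once a zero--one law is
available, it is enough to have independence up to a constant factor, and
Proposition \ref{pr:dec} shows that $B$ itself has this property for the
events in question. All scales can then be treated at once. The lower bound
uses only \eqref{BC} and H\"older continuity.

The closest antecedents of Proposition \ref{pr:dec} known to us are due to
Norros and Saksman \cite{NS} and Picard \cite{Picard}, who estimated the
mutual information between increments of fBm over separated intervals. In
particular, the idea of treating the influence of the past as a
Cameron--Martin shift appears in \cite{Picard}. We combine it with the
classical two-sided bound for Gaussian measures of shifted symmetric convex
sets; see Li and Shao \cite{LiShao}. A one-dimensional form of the
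conditioning step is used in \cite{KL1} to show that $\lambda>0$.

Throughout, $\|\cdot\|$ is the norm of $L^2[0\,,2]$, and $[a\,,b]=\varnothing$
if $a>b$. If $F\subset C[1\,,2]$, then ``$f\in F$'' refers to the restriction
of $f$ to $[1\,,2]$, and $F$ is called symmetric if $F=-F$.

\section{Decoupling}

This section contains the two independence properties of fBm that we need: a
decoupling inequality and a zero--one law.

By Mandelbrot and Van Ness \cite{MVN}, we may realize $B$ as
\[
	B(t)=c_H\int_{\R}\left[(t-u)_+^{H-\frac12}-(-u)_+^{H-\frac12}\right]\d W(u)
	\qquad(t\in\R),
\]
where $W$ is white noise on $\R$, $c_H>0$ is a constant, and $x_+^a$ means
$x^a$ if $x>0$ and $0$ otherwise. For $t>0$ this splits as $B(t)=R(t)+Z(t)$,
where
\begin{align*}
	R(t)&=c_H\int_0^t(t-u)^{H-\frac12}\,\d W(u),\\
	Z(t)&=c_H\int_{-\infty}^0\left[(t-u)^{H-\frac12}-(-u)^{H-\frac12}\right]\d W(u).
\end{align*}
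The process $R$ is independent of the pair $(Z\,,\{B(u)\}_{u\le0})$.

We recall why $Z$ has a version in $C^2(0\,,\infty)$. For $j\ge1$, the $j$th
$t$-derivative of the kernel of $Z(t)$ has $L^2(-\infty\,,0)$-norm equal to a
constant multiple of $t^{H-j}$, which is locally bounded in $t>0$. Let
$Z_j(t)$ be the Wiener integral of that derivative, and let $Z_0=Z$. The
stochastic Fubini theorem gives $Z_{j-1}(t)=Z_{j-1}(1)+\int_1^tZ_j(v)\,\d v$
a.s., and the cases $j=3,2,1$ produce the required version. We use this
version, so that $R=B-Z$ is continuous on $(0\,,\infty)$.

\begin{lemma}\label{lem:shift}
	There is a measurable function $c:C^2(0\,,\infty)\to(0\,,1]$ such that
	\[
		c(z)\,\P\{R\in F\}\le\P\{R+z\in F\}\le\P\{R\in F\}
	\]
	for all $z\in C^2(0\,,\infty)$ and all closed, convex, symmetric sets
	$F\subset C[1\,,2]$.
\end{lemma}

\begin{proof}
	The second bound is Anderson's inequality \cite{Anderson,Bogachev}: on a
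	separable Banach space, translation cannot increase the centered Gaussian
	measure of a closed, convex, symmetric set.

	For the first bound, fix a smooth function $\chi$ that is $0$ on
	$[0\,,\frac12]$ and $1$ on $[1\,,2]$. Let $f=\chi z$, and define
	\[
		g(u)=\frac{1}{c_H\kappa}\int_0^u(u-v)^{\frac12-H}f''(v)\,\d v,
		\quad\text{where}\quad
		\kappa=\int_0^1(1-x)^{H-\frac12}x^{\frac12-H}\,\d x.
	\]
	Then $g$ is bounded on $[0\,,2]$, and $\|g\|$ depends continuously on $z$.
	Since
	$\int_v^t(t-u)^{H-\frac12}(u-v)^{\frac12-H}\,\d u=\kappa\cdot(t-v)$,
	Fubini's theorem and Taylor's formula give
	\[
		c_H\int_0^t(t-u)^{H-\frac12}g(u)\,\d u
		=\int_0^t(t-v)f''(v)\,\d v=f(t)=z(t)\qquad\forall t\in[1\,,2].
	\]
	Thus, adding $g(u)\,\d u$ to $\d W(u)$ on $[0\,,2]$ turns $R$ into $R+z$ on
	$[1\,,2]$. With $\xi=\int_0^2g\,\d W$, the Cameron--Martin formula
	\cite{Bogachev} therefore reads
	\[
		\P\{R+z\in F\}=\e^{-\|g\|^2/2}\,\E\left[\e^{\xi}\,;\,R\in F\right].
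	\]
	Because $F=-F$ and $(-R\,,-\xi)$ has the same law as $(R\,,\xi)$, we may
	replace $\e^\xi$ by $\cosh\xi$, which is at least $1$. So
	$c(z)=\exp(-\|g\|^2/2)$ has the stated property.
\end{proof}

\begin{proposition}\label{pr:dec}
	There is a finite constant $C=C(H)$ such that, for every closed, convex,
	symmetric set $F\subset C[1\,,2]$ and every event
	$A\in\sigma\{B(u):u\le0\}$,
	\[
		\P(A\cap\{B\in F\})\le C\,\P(A)\,\P\{B\in F\}.
	\]
\end{proposition}

\begin{proof}
	Condition on the restriction of $W$ to $(-\infty\,,0]$, which determines
	$A$ and $Z$ and is independent of $R$. The two bounds of Lemma
	\ref{lem:shift} yield
	\[
		\P(A\cap\{B\in F\})\le\P(A)\,\P\{R\in F\},
		\qquad
		\P\{B\in F\}\ge\E[c(Z)]\,\P\{R\in F\}.
	\]
	Since $c(Z)>0$, we may take $C=1/\E[c(Z)]$.
\end{proof}

For the zero--one law, fix a nonempty compact set $K\subset(0\,,\infty)$ and
write
\[
	\Theta(f)=\adjustlimits\inf_{t\in K}\limsup_{h\to0^+}
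	\frac{|f(t+h)-f(t)|}{h^H}\qquad\forall f\in C[0\,,\infty).
\]
If continuous functions $\phi_n$ on $K$ increase with $n$, then
$\inf_K\sup_n\phi_n=\sup_n\min_K\phi_n$ by compactness. Therefore,
\[
	\Theta(f)=\inf_{k\in\N}\ \sup_{n\ge k}\ \min_{t\in K}\
	\max_{1/n\le h\le1/k}\frac{|f(t+h)-f(t)|}{h^H},
\]
which shows that $\Theta$ is Borel measurable. The next proof is the usual
argument for Gaussian zero--one laws.

\begin{lemma}\label{lem:01}
	$\Theta(B)$ is a.s.\ equal to a constant in $[0\,,\infty]$.
\end{lemma}

\begin{proof}
	Let $Q\subset(0\,,\infty)$ be finite. The conditional mean
	$m(t)=\E[B(t)\mid B(q),\,q\in Q]$ is a linear combination, with random
	coefficients, of the functions $t\mapsto\Cov[B(t)\,,B(q)]$, $q\in Q$. By
	\eqref{cov}, it is locally H\"older continuous of order $\min(2H,1)>H$.
	Hence $\Theta(B)=\Theta(B-m)$, and the latter is independent of
	$\{B(q)\}_{q\in Q}$. As $Q$ is arbitrary, $\Theta(B)$ is independent of
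	$\{B(t)\}_{t>0}$, and thus of itself.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

It follows from \eqref{cov} that, for all $t\in\R$ and $r\ne0$,
\begin{equation}\label{inv}
	\left\{|r|^{-H}[B(t+ru)-B(t)]\right\}_{u\in\R}
	\quad\text{has the same law as $B$}.
\end{equation}
In particular, dilating $K$ changes neither the law of $\Theta(B)$ nor
$\dimh K$, so we assume from now on that $K\subset(0\,,1]$. For
$\theta,a,b>0$ consider the closed random set
\[
	S_\theta(a\,,b)=\left\{t\in[0\,,1]:\
	|B(t+h)-B(t)|\le\theta h^H\quad\forall h\in[a\,,b]\right\}.
\]
By \eqref{inv},
\begin{equation}\label{one}
	\P\{t\in S_\theta(a\,,b)\}=p_\theta(a/b)\qquad\forall t\in[0\,,1].
\end{equation}
Proposition \ref{pr:dec}, applied backwards in time, gives the corresponding
estimate for two points.

\begin{lemma}\label{lem:two}
	For all $\theta,\varepsilon>0$ and all distinct $s,t\in[0\,,1]$,
	\[
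		\P\{s,t\in S_\theta(\varepsilon\,,1)\}\le
		C\,p_\theta(\varepsilon)\,p_\theta(2\varepsilon/|t-s|).
	\]
\end{lemma}

\begin{proof}
	Suppose that $s<t$, and let $r=(t-s)/2$. By \eqref{inv}, the process
	$X(u)=r^{-H}[B(t-ru)-B(t)]$ is an fBm. The event
	$A=\{t\in S_\theta(\varepsilon\,,1)\}$ depends only on $\{X(u)\}_{u\le0}$.
	Since $X(2-h)-X(2)=r^{-H}[B(s+rh)-B(s)]$ and $r\le1$, we have
	\[
		\{s\in S_\theta(\varepsilon\,,1)\}\subset
		\{s\in S_\theta(\varepsilon\,,r)\}=\{X\in F\},
	\]
	where
	\[
		F=\left\{f\in C[1\,,2]:\ |f(2-h)-f(2)|\le\theta h^H\quad
		\forall h\in[\varepsilon/r\,,1]\right\}.
	\]
	This set is closed, convex, and symmetric. Apply Proposition \ref{pr:dec}
	to $X$, and note that $\P(A)=p_\theta(\varepsilon)$ and
	$\P\{X\in F\}=p_\theta(\varepsilon/r)$ by \eqref{one}.
\end{proof}

We now compare $\Theta(B)$ with $\lambda^{-1}(\dimh K)$, first from above and
then from below.

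\subsection{Proof of the upper bound}

There is nothing to prove if $\dimh K=0$. Otherwise, fix
$\theta>\lambda^{-1}(\dimh K)$ and then $\nu$ with
$\lambda(\theta)<\nu<\dimh K$. By Frostman's theorem \cite{Falconer}, $K$
carries a probability measure $\mu$ such that
\[
	I=\iint|t-s|^{-\nu}\,\mu(\d s)\,\mu(\d t)<\infty.
\]
In particular, $\mu\times\mu$ does not charge the diagonal.

To dispose of the $o(1)$ in \eqref{BC}, we pass to a sequence of near-record
values, in the manner of P\'olya peaks. The function
$\psi(x)=x^{-\nu}p_\theta(x)$ is at most $x^{-\nu}$, and it tends to infinity
as $x\to0^+$ by \eqref{BC}. For each $n\in\N$ pick $\varepsilon_n\ge1/n$ with
$\psi(\varepsilon_n)\ge\frac12\sup_{x\ge1/n}\psi(x)$. Then
$p_\theta(\varepsilon_n)>0$, and $\varepsilon_n\to0$ because
$\psi(\varepsilon_n)\to\infty$. Moreover,
$\psi(\varepsilon_n/r)\le2\psi(\varepsilon_n)$ for $0<r\le1$; that is,
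\begin{equation}\label{peak}
	p_\theta(\varepsilon_n/r)\le2r^{-\nu}p_\theta(\varepsilon_n)
	\qquad\forall r\in(0\,,1].
\end{equation}

Let $M_n=\mu(S_\theta(\varepsilon_n\,,1))$. Then
$\E M_n=p_\theta(\varepsilon_n)$ by \eqref{one}. Since $\nu<1$, Lemma
\ref{lem:two} and \eqref{peak} give
\[
	\E(M_n^2)\le C\,p_\theta(\varepsilon_n)\iint
	p_\theta\left(\frac{2\varepsilon_n}{|t-s|}\right)\mu(\d s)\,\mu(\d t)
	\le4CI\,p_\theta(\varepsilon_n)^2.
\]
By the Cauchy--Schwarz inequality,
\[
	\P\{K\cap S_\theta(\varepsilon_n\,,1)\ne\varnothing\}\ge\P\{M_n>0\}
	\ge\frac{(\E M_n)^2}{\E(M_n^2)}\ge\frac1{4CI}\qquad\forall n\in\N.
\]
The sets $K\cap S_\theta(\varepsilon\,,1)$ are compact, and they shrink as
$\varepsilon\downarrow0$. So, with probability at least $1/(4CI)$, they are
all nonempty and hence have a common point $t\in K$. Such a point satisfies
$|B(t+h)-B(t)|\le\theta h^H$ for every $h\in(0\,,1]$. Thus
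$\Theta(B)\le\theta$ with positive probability, and therefore a.s.\ by Lemma
\ref{lem:01}. Let $\theta\downarrow\lambda^{-1}(\dimh K)$ along a sequence to
obtain the upper bound.\qed

\subsection{Proof of the lower bound}

Fix $0<\theta<\lambda^{-1}(\dimh K)$, and then $\gamma\in(0\,,1)$ and $\nu$
with $\dimh K<\nu<\gamma\lambda(\theta)$. By the definition of Hausdorff
dimension, for every $n\in\N$ we can cover $K$ by countably many intervals,
with centers $t_{n,i}\in K$ and radii $r_{n,i}>0$, such that
$\sum_ir_{n,i}^\nu\le2^{-n}$. In particular, $\sup_ir_{n,i}\to0$ as
$n\to\infty$. For each fixed $k\in\N$ and all large $n$, \eqref{one} and
\eqref{BC} give
\[
	\sum_i\P\left\{t_{n,i}\in S_\theta(r_{n,i}^\gamma\,,1/k)\right\}
	=\sum_ip_\theta(kr_{n,i}^\gamma)\le\sum_ir_{n,i}^\nu\le2^{-n}.
\]
By the Borel--Cantelli lemma, the following holds a.s.:
\begin{equation}\label{miss}
	\text{for every $k$, and all large $n$,}\qquad
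	t_{n,i}\notin S_\theta(r_{n,i}^\gamma\,,1/k)\quad\forall i.
\end{equation}

Fix $\beta\in(\gamma H\,,H)$ and a path of $B$ that satisfies \eqref{miss},
and let $L<\infty$ be its H\"older constant of order $\beta$ on $[0\,,2]$.
Suppose that $\Theta(B)<\theta$. Then there are $t\in K$, $\eta>0$, and
$k\in\N$ such that $|B(t+h)-B(t)|\le(\theta-\eta)h^H$ for all
$h\in(0\,,1/k]$. Let $s=t_{n,i}$ and $r=r_{n,i}$ be the center and radius of
an interval of the $n$th cover that contains $t$. For every
$h\in[r^\gamma,1/k]$,
\[
	|B(s+h)-B(s)|\le(\theta-\eta)h^H+2Lr^\beta
	\le\left(\theta-\eta+2Lr^{\beta-\gamma H}\right)h^H.
\]
For all large $n$ we have $2Lr^{\beta-\gamma H}\le\eta$, and so
$s\in S_\theta(r^\gamma,1/k)$. This contradicts \eqref{miss}. Hence
$\Theta(B)\ge\theta$ a.s. Let $\theta\uparrow\lambda^{-1}(\dimh K)$ along a
sequence to obtain the lower bound, and with it Theorem \ref{th:main}.\qed

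\end{document}
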